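\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Hc}{\widehat{\mathcal{H}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The horoboundary is topologically rigid]{The horoboundary of the Teichm\"uller metric is topologically rigid}
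\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every homeomorphism between the horoboundaries of two Teichm\"uller spaces of complex dimension at least $2$ preserves Thurston's sphere and agrees on it with a unique isometry of the Teichm\"uller metric. Thus the horoboundary, regarded only as a compact topological space, determines the Teichm\"uller space up to isometry.
\end{abstract}

\maketitle

\section{Introduction}

A proper metric space has a canonical boundary at infinity, obtained by viewing a point $x$ as the function $d(\cdot,x)$ modulo constants and passing to limits \cite{Gromov}. Isometries act on this \emph{horoboundary} by homeomorphisms, and one can ask how much of the space is remembered by the topology of the boundary alone. Often the answer is very little. The horoboundary of a Hadamard manifold is a sphere, and so is that of Teichm\"uller space with Thurston's metric \cite{WalshThurston}.

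Let $\T(S)$ be the Teichm\"uller space of a surface $S$ of finite type, with the Teichm\"uller metric, and let $\Hb(S)$ be its horoboundary. Liu and Su \cite{LiuSu} identified $\Hb(S)$ with the extremal length boundary of Gardiner and Masur, which contains a copy of Thurston's sphere of projective measured foliations \cite[Theorem 7.1]{GM}. Walsh \cite{Walsh} computed the Busemann points, that is, the limits of geodesic rays. Other boundary points were found by Miyachi \cite{Miyachi} and Fortier Bourque \cite{FB}. Azemar \cite{Azemar} showed that $\Hb(S)$ is path connected and retracts onto the Thurston sphere. In complex dimension at least $2$, that sphere is nowhere dense \cite{Azemar}, and Azemar and Fortier Bourque \cite{AFB} proved that the set $\calB$ of Busemann points is nowhere dense as well. These results concern the position of known subsets of $\Hb(S)$. They leave its intrinsic topology open, and as noted in \cite{AFB}, they do not even exclude that the compactification is a ball.

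We show that the intrinsic topology of $\Hb(S)$ encodes the whole geometry of $\T(S)$.

\begin{thm}\label{th:main}
Suppose that $\T(S)$ and $\T(S')$ have complex dimension at least $2$, and let $h:\Hb(S)\to\Hb(S')$ be a homeomorphism. Then $h$ maps the Thurston sphere of $S$ onto that of $S'$, and there is a unique isometry $\T(S)\to\T(S')$ whose boundary extension agrees with $h$ on the Thurston sphere.
\end{thm}

No equivariance or regularity is assumed. The isometry that we find is induced by a homeomorphism of surfaces, once $S_{1,2}$ and $S_{2,0}$ are replaced by their hyperelliptic quotients $S_{0,5}$ and $S_{0,6}$. Here $S_{g,p}$ has genus $g$ and $p$ punctures. Applied to the boundary extension of an isometry, the theorem gives back the classification of isometries due to Royden \cite{Royden} and Earle--Kra \cite{EK}. It also has the following consequences.

\begin{cor}\label{co:main}
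Suppose that $\T(S)$ and $\T(S')$ have complex dimension at least $2$.
\begin{enumerate}
\item $\Hb(S)$ and $\Hb(S')$ are homeomorphic if and only if $S$ and $S'$ are homeomorphic or form one of the pairs $\{S_{1,2},S_{0,5}\}$ and $\{S_{2,0},S_{0,6}\}$.
\item $\mathrm{Homeo}(\Hb(S))=\mathcal K\rtimes\mathrm{Isom}(\T(S))$, where $\mathcal K$ is the pointwise stabilizer of the Thurston sphere. Every homeomorphism isotopic to the identity lies in $\mathcal K$.
\item $\Hb(S)$ is not a manifold. In particular, the compactification is not a closed ball with interior $\T(S)$.
\end{enumerate}
\end{cor}

We do not determine whether $\mathcal K$ is trivial. Although the Busemann points are nowhere dense, their closure already carries the same information as the full boundary.

\begin{thm}\label{th:busemann}
The conclusion of Theorem \ref{th:main} also holds for every homeomorphism between the closures of the sets of Busemann points of $\T(S)$ and $\T(S')$.
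\end{thm}

Earlier rigidity theorems at infinity are of two kinds. Those of the first kind assume that extra structure is preserved: Luo \cite{LuoML} and Ohshika--Papadopoulos \cite{OP} treat homeomorphisms of the Thurston sphere that respect zero sets of the intersection number. Those of the second kind concern non-Hausdorff spaces, namely unmeasured laminations \cite{Papadopoulos,OhshikaUML}, geodesic laminations with Thurston's topology \cite{CPP}, and the reduced Bers boundary \cite{OhshikaBers}. There, disjointness of curves is visible in the failure of the separation axioms. The horoboundary is compact and metrizable, so we have to detect curves and their disjointness in another way. As in those works, the last step is the rigidity of the curve complex, due to Ivanov, Korkmaz and Luo \cite{Ivanov,Korkmaz,Luo}.

The plan is as follows. Section \ref{sec:defs} collects the background. Section \ref{sec:moving} shows that a horofunction can be deformed linearly within the simplex of transverse measures that carries it. In Section \ref{sec:sphere} we deduce that every homeomorphism preserves the Thurston sphere. Section \ref{sec:walls} studies \emph{walls}, which are hypersurfaces in the Thurston sphere made of decomposable foliations. Homeomorphisms preserve walls, because a wall can be pushed off the sphere into $\Hb(S)$, and walls obey a maximum principle. In Section \ref{sec:curves} we use the maximum principle to recognize curves as the missing centers of punctured walls. We then recognize disjointness and prove the theorems.

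\section{Definitions and notation}\label{sec:defs}

Throughout, $S=S_{g,p}$ has complexity $\xi=3g-3+p\ge2$, and we put $d=2\xi-1$. A \emph{curve} is the isotopy class of an essential, non-peripheral simple closed curve, and $T_\alpha$ is the Dehn twist about the curve $\alpha$. We refer to \cite{FLP,PH} for measured foliations and laminations, which we identify.

\subsection{Frames and width}

A subset of the space $\MF$ of measured foliations is \emph{isotropic} if the intersection number $i$ vanishes on all pairs of its elements. Such foliations can be added, and $i$ is additive. A non-zero foliation is \emph{indecomposable} if it is a weighted curve or an ergodic measure on a minimal lamination. A \emph{frame} is an isotropic tuple $\mu=(\mu_1,\dots,\mu_k)$ of pairwise non-proportional indecomposable foliations. Its entries are mutually singular transverse measures on one lamination, and $k\le\xi$. Every isotropic set lies in the cone spanned by a frame.

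Fix curves $\gamma_1,\dots,\gamma_L$ whose intersection numbers determine a measured foliation. They embed $\MF$ in $\RR^L$, linearly on the cone of each frame. Let $\ell=\sum_j i(\gamma_j,\cdot)$. Our model of the Thurston sphere is
\[
P=\{y\in\MF:\ell(y)=1\}\subset\RR^L,
\]
which is homeomorphic to $S^d$. Non-zero foliations, and curves in particular, are regarded as points of $P$ by rescaling. A \emph{simplex} is the intersection of $P$ with the cone of a frame.

For $y\in P$, let $B(y)$ be the set of $v\in\RR^L$ such that $y+v$ and $y-v$ lie in a common simplex. If $y=\mu_1+\dots+\mu_k$ is the decomposition into indecomposable components, then $B(y)$ consists of the vectors $v=\sum v_j\mu_j$ with $|v_j|\le1$ and $\ell(v)=0$. So $B(y)$ is compact, convex and symmetric. The graph of $B$ is closed, since $i$ is continuous. The \emph{width}
\[
w(y)=\max\{|v|:v\in B(y)\}
\]
is therefore upper semicontinuous, and it vanishes exactly when $y$ is indecomposable. Curves are dense in $P$, so the set $\{w>0\}$ is meager. If $y=\sum p_jy_j$ is a convex combination of points of a simplex, then $p_j(y_j-y)\in B(y)$ and $p_jB(y_j)\subset B(y)$. Hence
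\begin{equation}\label{eq:width}
w(y)\ge p_j|y_j-y|\quad\text{and}\quad w(y)\ge p_jw(y_j).
\end{equation}
Convexity of $B(y)$ also gives
\begin{equation}\label{eq:half}
\tfrac12B(y)\subset B(y+u)\quad\text{for all }u\in\tfrac12B(y).
\end{equation}

\subsection{Dehn--Thurston coordinates}\label{sec:DT}

A pants decomposition $\alpha_1,\dots,\alpha_\xi$ gives a homogeneous homeomorphism $\MF\to(\RR^2/\pm1)^\xi$, with coordinates $(m_j,\tau_j)$ where $m_j=i(\alpha_j,\cdot)\ge0$. When $m_j=0$, the number $|\tau_j|$ is the weight of $\alpha_j$ as a component. The twist $T_{\alpha_j}$ adds $m_j$ to $\tau_j$ and fixes the other coordinates. In particular, for $a_j\ge0$,
\begin{equation}\label{eq:twist}
\lim_{n\to\infty}\frac1n\prod_jT_{\alpha_j}^{\lfloor na_j\rfloor}(F)=\sum_ja_j\,i(\alpha_j,F)\,\alpha_j.
\end{equation}
Write $(m,\tau)$ for the coordinates at $\alpha=\alpha_1$. In a fixed hyperbolic metric, the leaves of $F$ cross the collar of $\alpha$ with winding number $\tau(F)/m(F)+O(1)$; see \cite[Section 3]{Minsky} and \cite[Section 5]{MT}. Counting crossings in the collar gives a constant $C$, depending only on the coordinate system, such that
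\begin{equation}\label{eq:cross}
i(F,G)\ge|m(F)\tau(G)-m(G)\tau(F)|-Cm(F)m(G).
\end{equation}

Let $Z(\alpha)=\{y\in P:i(\alpha,y)=0\}$. This is the cone with vertex $\alpha$ over the $(d-2)$-sphere $\Sigma(\alpha)$ of those $y\in Z(\alpha)$ that do not have $\alpha$ as a component. We call the segments from $\alpha$ to $\Sigma(\alpha)$ \emph{radial}, and put $Z^\circ(\alpha)=Z(\alpha)\setminus\Sigma(\alpha)$. The open set $U(\alpha)=\{\tau\ne0\}\subset P$ is homeomorphic to $\RR^d$, with $Z^\circ(\alpha)$ as the hyperplane $m/\tau=0$. The two sides of this hyperplane are distinguished by the sign of $\tau$.

\subsection{Extremal length}

For $X\in\T(S)$ and $F\in\MF$, let $q$ be the integrable holomorphic quadratic differential on $X$ whose vertical foliation $V(q)$ is $F$ \cite{HM}. The extremal length of $F$ is $\EL(F,X)=\|q\|$. By \cite[Theorem 5.1]{GM},
\begin{equation}\label{eq:dual}
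\EL(F,X)^{1/2}=\max\{i(F,G):\EL(G,X)\le1\},
\end{equation}
and the maximum is attained at a multiple of the horizontal foliation $H(q)$.

Let $q$ have norm $1$, let $R_q$ be its Teichm\"uller ray, and let $G_j$ be the indecomposable components of $V(q)$. The function $e^{-t}\EL(F,R_q(t))^{1/2}$ is non-increasing in $t$, and it is at least $i(V(q),F)$ by \eqref{eq:dual}. Walsh \cite[Theorem 1]{Walsh} showed that it converges to
\begin{equation}\label{eq:walsh}
\calE_q(F)=\bigg(\sum_j\frac{i(G_j,F)^2}{i(G_j,H(q))}\bigg)^{1/2}.
\end{equation}
For $c_j\ge0$, we also have by \cite[Lemma 4.7]{AFB} that
\begin{equation}\label{eq:pinch}
\lim_{t\to\infty}e^{2t}\EL\Big(\sum_jc_jG_j,R_q(t)\Big)=\sum_jc_j^2\,i(G_j,H(q)).
\end{equation}

\begin{lem}\label{le:dense}
For any frame $\mu$, the vectors $x(F)=(i(\mu_1,F),\dots,i(\mu_k,F))$ with $F\in\MF$ are dense in $\RR_{\ge0}^k$.
\end{lem}

\begin{proof}
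Take $q$ with $V(q)$ proportional to $\sum\mu_j$. By \eqref{eq:dual}, the function $c\mapsto e^t\EL(\sum c_j\mu_j,R_q(t))^{1/2}$ is convex on $\RR^k_{\ge0}$ and has at each point a subgradient of the form $x(F)$. By \eqref{eq:pinch}, these functions converge to $(\sum a_jc_j^2)^{1/2}$ for some $a_j>0$. Their subgradients at interior points converge to the gradient of the limit, which takes every direction in the open orthant. Finally, the vectors $x(F)$ form a cone.
\end{proof}

\subsection{The horoboundary}\label{sec:horo}

Consider sequences $X_n\in\T(S)$ and $t_n\to0$, with $t_n>0$, and put
\begin{equation}\label{eq:Kn}
E_n=t_n\EL(\cdot,X_n)^{1/2},\qquad K_n=\{\lambda\in\MF:\EL(\lambda,X_n)\le t_n^2\}.
\end{equation}
By \eqref{eq:dual}, we have $E_n=\max_{\lambda\in K_n}i(\lambda,\cdot)$, and $i\le t_n^2$ on $K_n\times K_n$. Suppose that $E_n$ converges pointwise. Then the sets $K_n$ are uniformly bounded, so a subsequence converges in the Hausdorff topology to a compact isotropic set $K$. It follows that $E_n$ converges locally uniformly to
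\[
E_K=\max_{\lambda\in K}i(\lambda,\cdot).
\]
This isotropy is a form of Miyachi's theorem that boundary points have zero self-intersection \cite{MiyachiUnif}.

Let $\Hc$ be the set of all such limits. It is a closed cone of functions on $\MF$, invariant under the mapping class group. By \cite{LiuSu}, the horoboundary is $\Hb=\Hb(S)=(\Hc\setminus\{0\})/\RR_{>0}$, and the class $[E]$ corresponds to the horofunction $X\mapsto\log\sup_FE(F)/\EL(F,X)^{1/2}$. The Busemann points are the classes $[\calE_q]$. The Thurston sphere is embedded by $y\mapsto[i(y,\cdot)]$, and we write $P\subset\Hb$.

A \emph{profile} is the support function $N(x)=\max_{c\in K}c\cdot x$, for $x\in\RR^k_{\ge0}$, of a compact set $K\subset\RR^k_{\ge0}$. For $\nu\in\MF^k$, we write
\[
N_\nu(F)=N\big(i(\nu_1,F),\dots,i(\nu_k,F)\big).
\]
Every element of $\Hc$ equals $N_\mu$ for some frame $\mu$ and some profile $N$. By Lemma \ref{le:dense}, the function $N_\mu$ and the frame $\mu$ determine $N$.

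The retraction in the next lemma is Azemar's. We need one more property of it.

\begin{lem}\label{le:b}
There is a continuous retraction $b:\Hb\to P$ such that $E(b[E])=0$ for all $[E]\in\Hb$, and such that $w\circ b$ has a positive lower bound on every compact subset of $\Hb\setminus P$.
\end{lem}

\begin{proof}
Fix a basepoint in $\T(S)$. By \cite[Theorem 1.1]{Azemar}, if $R_{q_n}(s_n)$ converges to $[E]\in\Hb$, where the $q_n$ are unit differentials at the basepoint, then $q_n$ converges to a differential $q$ that depends only on $[E]$, and depends on it continuously. Let $b[E]\in P$ be the rescaling of $V(q)$. For fixed $s$ and large $n$,
\[
i(V(q_n),\cdot)\le e^{-s_n}\EL(\cdot,R_{q_n}(s_n))^{1/2}\le e^{-s}\EL(\cdot,R_{q_n}(s))^{1/2}.
\]
Letting $n\to\infty$ and then $s\to\infty$, we find that $E$ can be scaled so that
\begin{equation}\label{eq:squeeze}
i(V(q),\cdot)\le E\le\calE_q .
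\end{equation}
In particular $E(V(q))=0$. Suppose that $E=i(\lambda,\cdot)$. Then $\lambda$ and $V(q)$ lie in the cone of one frame, and $\lambda-V(q)$ has non-negative coefficients by Lemma \ref{le:dense}. This difference has zero intersection with $H(q)$, because both ends of \eqref{eq:squeeze} equal $1$ at $H(q)$. Since $V(q)$ and $H(q)$ fill, we get $\lambda=V(q)$. So $b$ is a retraction.

Now suppose that $[E_n]\to[E]$ in $\Hb$ and that $w(b[E_n])\to0$. We must show that $[E]\in P$. Let $q_n\to q$ be the associated differentials. Write $b[E_n]=\sum p_j\mu_j$ with $\mu_j\in P$ indecomposable, and let $\rho_n=\sum p_j\delta_{\mu_j}$. By \eqref{eq:width}, $\rho_n$ converges to the Dirac mass at $b[E]$. We have
\[
\calE_{q_n}(F)^2=\ell(V(q_n))\int\frac{i(\mu,F)^2}{i(\mu,H(q_n))}\,d\rho_n(\mu).
\]
The denominators are bounded below by compactness, since $i(\mu,V(q_n))=0$ on the support of $\rho_n$. Hence $\calE_{q_n}\to i(V(q),\cdot)$, and \eqref{eq:squeeze} gives $[E]\in P$.
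\end{proof}

\section{Changing the frame of a horofunction}\label{sec:moving}

Our goal here is to show that whether $N_\mu$ belongs to $\Hc$ depends only on $N$. We will move frames by projective limits of mapping classes, as in \cite{FB,AFB,LiuShi}. Closed leaves need a separate argument.

For $k\le\xi$, let $\calC_k\subset\MF^k$ be the closure of the set of tuples $(a_1\alpha_1,\dots,a_k\alpha_k)$, where $(\alpha_1,\dots,\alpha_k)$ is an ordered multicurve and $a_j>0$. We call such a tuple a \emph{weighting} of the multicurve. A non-negative $k\times k$ matrix $A$ acts on isotropic tuples by $(\nu A)_l=\sum_jA_{jl}\nu_j$. Let $\calM_k$ be the closed semigroup generated by the non-negative diagonal matrices, the permutation matrices, and the elementary matrices with a positive off-diagonal entry. By the Lie product formula,
\begin{equation}\label{eq:exp}
e^G\in\calM_k\quad\text{if the off-diagonal entries of $G$ are non-negative.}
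\end{equation}

The first lemma is an ordered version of the pants graph argument in \cite[Proposition 5.3]{AFB}.

\begin{lem}\label{le:orbit}
Let $\calG\subset\MF^k$ be closed and invariant under the mapping class group. If $\calG$ contains all weightings of one ordered multicurve, then $\calC_k\subset\calG$.
\end{lem}

\begin{proof}
Call an ordered pants decomposition \emph{good} if $\calG$ contains all weightings of its first $k$ curves. A \emph{move} replaces one of its curves by a curve $\gamma$ that crosses it and is disjoint from the others. Moves preserve goodness: apply $T_\gamma^n$ to a weighting in which the replaced curve has weight proportional to $1/n$, and use \eqref{eq:twist}.

Moves connect any two unordered pants decompositions \cite{HT}, so it remains to realize permutations. Two pants curves $\alpha,\beta$ on a common pair of pants lie in a subsurface of complexity two that is bounded by the other curves. Its curve graph is that of $S_{0,5}$. It therefore contains a pentagon $\alpha,\beta,\gamma,\delta,\epsilon$, in which cyclically consecutive curves are disjoint and the other pairs cross. The moves
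\[
(\alpha,\beta)\to(\gamma,\beta)\to(\gamma,\delta)\to(\epsilon,\delta)\to(\epsilon,\alpha)\to(\beta,\alpha)
\]
exchange $\alpha$ and $\beta$. Since $S$ is connected, these transpositions generate the symmetric group.
\end{proof}

\begin{lem}\label{le:Ck}
The set $\calC_k$ contains every frame with $k$ entries, and $\calC_kA\subset\calC_k$ for every $A\in\calM_k$.
\end{lem}

\begin{proof}
Lenzhen and Masur \cite[Theorem C]{LM} proved that the ergodic measures of a minimal foliation are simultaneously the projective limits of the components of a sequence of multicurves. Applying this in the subsurface filled by each minimal component gives the first assertion.

Invariance under diagonal and permutation matrices is clear. So it suffices to show, for $t>0$, that the set of $\nu\in\calC_k$ with $(\nu_1+t\nu_2,\nu_2,\dots,\nu_k)\in\calC_k$ is all of $\calC_k$. This set is closed and invariant. Take a pants decomposition $(\alpha,\beta,\alpha_3,\dots)$ and a pentagon as above. The curve $\delta$ crosses $\alpha$ and $\beta$, while $\epsilon$ crosses only $\beta$. For $a,a',c>0$, apply $T_\alpha^{\lfloor na\rfloor}T_\beta^{\lfloor na'\rfloor}$ to the tuple $(\delta/n,c\epsilon/n,a_3\alpha_3,\dots,a_k\alpha_k)$ and let $n\to\infty$. By \eqref{eq:twist}, suitable choices of $a,a',c$ show that $\calC_k$ contains
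\[
(a_1\alpha+ta_2\beta,\ a_2\beta,\ a_3\alpha_3,\dots,a_k\alpha_k)
\]
for all $a_j>0$. Now apply Lemma \ref{le:orbit}.
\end{proof}

Next we construct disjoint curves that are almost dual to the minimal entries of a frame. The way of closing up leaves is standard; compare \cite{LM}.

\begin{lem}\label{le:dualcurves}
Let $\mu$ be a frame in which exactly the first $r$ entries are weighted curves, and let $\eta>0$. Then there are disjoint curves $\beta_{r+1},\dots,\beta_k$, which do not cross $\mu_1,\dots,\mu_r$, such that $i(\beta_j,\mu_l)<\eta\,i(\beta_j,\mu_j)$ whenever $l\ne j$.
\end{lem}

\begin{proof}
Realize $\sum\mu_j$ by a foliation with transverse measure $\sigma$. For $j>r$, the measure $\mu_j$ is the restriction of $\sigma$ to a measurable union of leaves $C_j$, and these sets are disjoint. Take a transverse arc inside each minimal component, parametrized by $\sigma$. By Lebesgue's density theorem, there are $\delta_0>0$ and sets $G_j\subset C_j$ of positive measure in these arcs such that $\sigma(J\setminus C_j)<\eta\,\sigma(J\cap C_j)$ for every interval $J$ of length at most $\delta_0$ that meets $G_j$. Around density points of the sets $G_j$, choose disjoint intervals $I_j$ of a common length $\delta\le\delta_0$ with $\sigma(I_j\setminus G_j)\le\delta/(4\xi)$. Let $I=\bigcup I_j$.

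The points of $C_j\cap I$ outside $G_j\cap I_j$ have measure at most $\delta/4$, while $G_j\cap I_j$ has measure at least $3\delta/4$. The first return map on $I\times\{\pm\}$ preserves the measure and the set $C_j$. Hence some leaf meets $I$ at three consecutive points $p_0,p_1,p_2$, all in $G_j\cap I_j$.

If one of the leaf segments $p_0p_1$ and $p_1p_2$ leaves $I_j$ and returns on opposite sides, close it up along $I_j$. Otherwise the two segments are attached on opposite sides of $I_j$. If $p_1$ is not between $p_0$ and $p_2$, close up their union along $[p_0,p_2]$. If it is, follow the leaf from $p_0$ to $p_1$, the interval to $p_2$, the leaf backwards to $p_1$, and the interval to $p_0$. In each case a small perturbation gives a simple closed curve $\beta_j$ transverse to the foliation. So $i(\beta_j,\mu_l)$ is the $\mu_l$-measure of one or two intervals with endpoints in $G_j$, and the inequality follows. The curves are disjoint because they use different leaves, and $\beta_j$ meets $I$ only in $I_j$.
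\end{proof}

To change the weight of a closed leaf, we go back to a sequence of Riemann surfaces converging to the horofunction and twist it.

\begin{lem}\label{le:rescale}
Let $\mu$ be a frame whose first entry is a weighted curve, and let $N$ be a profile with $N_\mu\in\Hc$. Then $N_{(c\mu_1,\mu_2,\dots,\mu_k)}\in\Hc$ for every $c\ge1$.
\end{lem}

\begin{proof}
We may assume that $\mu_1$ is a curve $\alpha$ with weight $1$. Write $E=N_\mu=\lim E_n$ as in \eqref{eq:Kn}, with $K_n\to K$. Since $E$ vanishes on each $\mu_j$, we can enlarge the frame so that its cone contains $K$, letting $N$ ignore the new variables. Then $N$ is the support function of $K$. Write $x=(x_1,x')$. Let $(m,\tau)$ be Dehn--Thurston coordinates at $\alpha$, let $T=T_\alpha$, and set
\[
M_n=1/\EL(\alpha,X_n),\qquad r_n=1/E_n(\alpha)=\sqrt{M_n}/t_n .
\]
Then $r_n\to\infty$, because $E(\alpha)=0$. Since $t_n\sqrt{M_n}\,\alpha\in K_n$, we may assume that $t_n^2M_n$ converges to some $\kappa<\infty$.

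We may also assume that the sets $\{(\lambda,r_nm(\lambda),\tau(\lambda)):\lambda\in K_n\}$ converge to a compact set $\widetilde K$. Its points have the form $(|a|\alpha+\lambda',v,a)$, where $\alpha$ is not a component of $\lambda'$. The maximum of $v$ on $\widetilde K$ is $1$. Replacing $X_n$ by $T^{\lfloor sr_n\rfloor}X_n$ replaces $K_n$ by its image under the same twist. Therefore, for each $s\in\RR$, the function
\begin{equation}\label{eq:Es}
F\mapsto\max_{\widetilde K}\big(|a+sv|\,i(\alpha,F)+i(\lambda',F)\big)
\end{equation}
belongs to $\Hc$. Let $N^s$ be its profile. It suffices to find $s$ such that $N^s(x_1,x')=N(cx_1,x')$.

\smallskip
\emph{Case 1: $\kappa=0$.} Apply \eqref{eq:cross} to two elements of $K_n$ and multiply by $r_n$. We have $r_nt_n^2=t_n\sqrt{M_n}\to0$, and $m\le1/r_n$ on $K_n$. In the limit, $va^*=v^*a$ for any two points of $\widetilde K$. So $a=\theta v$ on $\widetilde K$ for a constant $\theta$, and $s=(c-1)\theta$ works.

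\smallskip
\emph{Case 2: $\kappa>0$.} Now $M_n\to\infty$, so the hyperbolic length of $\alpha$ on $X_n$ tends to $0$. Its standard collar is conformally the cylinder $\{0<\im z<M_n'\}/\ZZ$, where $M_n'/M_n\to1$ \cite{Maskit}. Extend $\alpha$ to a pants decomposition of bounded length on $X_n$. We obtain a curve $\beta_n$ made of $m_0\in\{1,2\}$ vertical segments across the collar, joined by arcs of bounded length outside it. These arcs stay in a uniformly thick part of $X_n$. We may assume that $m_0$ is constant. With the appropriate sign convention for twisting, $T^j\beta_n$ is obtained by replacing the vertical segments with straight segments of displacement $j+\ii M_n'$, where $\ii=\sqrt{-1}$. Put $\theta_n=\tau(\beta_n)/(m_0M_n)$.

Fix $F$ with $x_1=i(\alpha,F)>0$. Let $q_n$ be the differential on $X_n$ with vertical foliation $F$, and let $G_n=H(q_n)$. Then $\|q_n\|=E_n(F)^2/t_n^2=O(M_n)$. In the collar write $q_n=\varphi_n(z)\,dz^2$, and let $\omega_n^2$ be the constant Fourier coefficient of $\varphi_n$. Since $M_n'|\omega_n|^2\le\|q_n\|$, the numbers $\omega_n$ are bounded. By the mean value inequality, $|q_n|$ is $O(M_n)$ times the hyperbolic area form on the thick part. So the outside arcs have $q_n$-length $O(\sqrt{M_n})$, and $\varphi_n=O(M_n)$ on the boundary of the collar. The Fourier expansion then gives
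\begin{equation}\label{eq:fourier}
|\varphi_n(z)-\omega_n^2|=O\big(M_ne^{-2\pi\min(\im z,\,M_n'-\im z)}\big).
\end{equation}
Integrating along the middle circle shows that $x_1\le|\re\omega_n|+o(1)$, so $\omega_n$ stays away from $0$. By \eqref{eq:fourier}, the middle of the collar then contains a closed $q_n$-geodesic with holonomy $\omega_n+o(1)$. Choosing the sign of $\omega_n$, we get
\begin{equation}\label{eq:holonomy}
x_1=\re\omega_n+o(1),\qquad m(G_n)=|\im\omega_n|+o(1).
\end{equation}

Let $u\in\RR$ and $j=\lfloor uM_n\rfloor$. Integrate the transverse measures along the above representative of $T^j\beta_n$. One of the two square roots of $\varphi_n$ is within $|\varphi_n-\omega_n^2|^{1/2}$ of $\omega_n$, so \eqref{eq:fourier} gives
\[
i(F,T^j\beta_n)\le m_0\,|\re(\omega_n(j+\ii M_n'))|+O(\sqrt{M_n}).
\]
The same holds for $G_n$ with $\im$ in place of $\re$. Comparing with \eqref{eq:cross} and dividing by $m_0M_n$ yields
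\begin{align}
x_1|\theta_n+u|&\le|\re(\omega_n(u+\ii))|+o(1),\label{eq:F}\\
\big|m(G_n)(\theta_n+u)-\tau(G_n)/M_n\big|&\le|\im(\omega_n(u+\ii))|+o(1).\label{eq:G}
\end{align}
By \eqref{eq:F} with $u=0$, the sequence $\theta_n$ is bounded. It does not depend on $F$, and we pass to a subsequence along which it converges to some $\theta$. If $\omega$ is a limit point of $\omega_n$, then $\re\omega=x_1$, and \eqref{eq:F} with $u=\im\omega/x_1$ shows that $\omega=x_1(1-\ii\theta)$.

Suppose first that $\theta\ne0$. For $u=1/\theta$, the right side of \eqref{eq:G} tends to $0$. With \eqref{eq:holonomy}, this gives $|\tau(G_n)|/M_n\to(1+\theta^2)x_1$. The foliation $\lambda_n=t_n^2G_n/E_n(F)$ lies in $K_n$ and satisfies $i(\lambda_n,F)=E_n(F)$. Any limit point of $\lambda_n$ is thus a subgradient of $N$ at $x=x(F)$, and its weight on $\alpha$ is $\kappa(1+\theta^2)x_1/N(x)$. By Lemma \ref{le:dense} and the closedness of the subdifferential, $N$ has a subgradient with this first coordinate at every point of the open orthant. So $\partial_1(N^2)=2\kappa(1+\theta^2)x_1$ almost everywhere, and
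\[
N(x)^2=\kappa(1+\theta^2)x_1^2+N(0,x')^2 .
\]

Replacing $X_n$ by $T^{\lfloor sr_n\rfloor}X_n$ preserves $\kappa$. It changes $\theta$ to $\theta+s/\sqrt\kappa$, since $r_n/M_n\to1/\sqrt\kappa$. It preserves $N(0,x')$ by \eqref{eq:Es}. Whatever the value of $\theta$, we conclude that
\[
N^s(x)^2=\kappa\big(1+(\theta+s/\sqrt\kappa)^2\big)x_1^2+N(0,x')^2
\]
for all $s$ but one, and hence for all $s$ by continuity. It remains to choose $s$ with $1+(\theta+s/\sqrt\kappa)^2=c^2(1+\theta^2)$.
\end{proof}

\begin{prop}\label{pr:transport}
If $N$ is a profile and $N_\mu\in\Hc$ for some frame $\mu$ with $k$ entries, then $N_\nu\in\Hc$ for every $\nu\in\calC_k$.
\end{prop}

\begin{proof}
The set $\calG=\{\nu\in\MF^k:N_\nu\in\Hc\}$ is closed, and invariant under the mapping class group and under simultaneous scaling. We may assume that exactly the first $r$ entries of $\mu$ are weighted curves. Fix $a_1,\dots,a_k>0$. By Lemma \ref{le:rescale}, for large $n$ the set $\calG$ contains
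\[
(na_1\mu_1,\dots,na_r\mu_r,\mu_{r+1},\dots,\mu_k).
\]
Take the curves $\beta_j$ from Lemma \ref{le:dualcurves}. Twist $\lfloor na_j/i(\beta_j,\mu_j)\rfloor$ times about each $\beta_j$, divide by $n$, and let $n\to\infty$. By \eqref{eq:twist}, $\calG$ contains $(a_1\mu_1,\dots,a_r\mu_r,\nu_{r+1},\dots,\nu_k)$, where
\[
\nu_l=\sum_{j>r}a_j\frac{i(\beta_j,\mu_l)}{i(\beta_j,\mu_j)}\,\beta_j .
\]
Let $\eta\to0$ along a sequence for which the ordered multicurves formed by the closed leaves and the $\beta_j$ lie in one mapping class group orbit. After moving them all to the same multicurve, the coefficient matrices above converge to the diagonal matrix with entries $a_j$. So $\calG$ contains every weighting of that multicurve, and Lemma \ref{le:orbit} applies.
\end{proof}

\section{Recognizing the Thurston sphere}\label{sec:sphere}

We use Proposition \ref{pr:transport} twice, first to pull horofunctions into $P$ and then to push foliations out of it.

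\begin{prop}\label{pr:retract}
The retraction $b$ is homotopic to the identity of $\Hb$.
\end{prop}

\begin{proof}
Let $E=E_K$ be a non-zero element of $\Hc$, with $K$ compact and isotropic, and let $y=b[E]$. Since $E(y)=0$, the set $K\cup\{y\}$ is isotropic. For $0\le s\le1$, define
\[
E_s=\max_{\lambda\in K}\ i\big((1-s)\lambda+s\,\ell(\lambda)y,\ \cdot\,\big).
\]
Then $E_0=E$ and $[E_1]=y$. Choose a frame $\mu$ with entries in $P$ whose cone contains $K$ and $y$. Write $E=N_\mu$ and $y=\sum p_j\mu_j$. Then $E_s=N_{\mu A}$, where
\[
A=(1-s)I+s\,p\one^{\mathsf T}
\]
and $\one$ is the column of ones. For $1-s=e^{-t}$ we have $A=\exp(t(p\one^{\mathsf T}-I))$. Hence $A\in\calM_k$ by \eqref{eq:exp}, and also for $s=1$ by closure. By Lemma \ref{le:Ck} and Proposition \ref{pr:transport}, $E_s\in\Hc$.

If also $E=E_{K'}$ with $K'$ isotropic, then $K\cup K'\cup\{y\}$ is isotropic, because $E$ vanishes on it. Using a common frame, we see that $E_s$ does not depend on the choice of $K$. If $E_{K_n}\to E$ with $K_n$ isotropic, then every Hausdorff limit of a subsequence of $K_n$ is such a choice for $E$. So $E_s$ depends continuously on $E$ and $s$.
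\end{proof}

From now on, $h:\Hb\to\Hb'$ is a homeomorphism as in Theorem \ref{th:main}. Objects associated with $S'$ carry a prime where confusion is possible.

\begin{cor}\label{co:sphere}
We have $\xi=\xi'$ and $h(P)=P'$.
\end{cor}

\begin{proof}
By Proposition \ref{pr:retract}, the map $b'\circ h:P\to P'$ is a homotopy equivalence of spheres. So the dimensions agree and the map is onto. If $y\in P'$ is indecomposable, then $y$ is its own only preimage under $b'$ by Lemma \ref{le:b}, so $y\in h(P)$. These points are dense in $P'$, hence $P'\subset h(P)$. The same argument applies to $h^{-1}$.
\end{proof}

Let $J=\one\one^{\mathsf T}$ be the $k\times k$ matrix of ones.

\begin{lem}\label{le:forms}
There is $t_0>0$, depending only on $\xi$, with the following property. Let $\mu$ be a frame, let $x(F)$ be as in Lemma \ref{le:dense}, and let $Q$ be a positive semidefinite matrix whose entries have absolute value at most $t_0$. Then the function $F\mapsto\big(x(F)^{\mathsf T}(J+Q)x(F)\big)^{1/2}$ belongs to $\Hc$.
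\end{lem}

\begin{proof}
Let $N$ be the Euclidean norm. By \eqref{eq:walsh} and Proposition \ref{pr:transport}, $N_\nu\in\Hc$ for all $\nu\in\calC_k$. If $J+Q=AA^{\mathsf T}$ with $A\in\calM_k$, then our function is $N_{\mu A}$, and we are done by Lemma \ref{le:Ck}. We now construct $A$, assuming as we may that $k\ge2$.

Let $\Pi=J/k$ be the orthogonal projection to $\RR\one$. Extend endomorphisms of $\one^\perp$ by zero on $\one$, and let $\mathcal R$ be the closed semigroup of endomorphisms $R$ of $\one^\perp$ with $\Pi+R\in\calM_k$. Every rotation $U$ of $\one^\perp$ is the exponential of an endomorphism $G$ of norm at most $\pi$. The matrix $G-k\pi(I-\Pi)$ has non-negative off-diagonal entries. So $\delta U\in\mathcal R$ by \eqref{eq:exp}, where $\delta=e^{-k\pi}$. For $u_0=(1,-1,0,\dots,0)^{\mathsf T}/\sqrt2$, the matrices $-tu_0u_0^{\mathsf T}$ with $t\ge0$ have non-negative off-diagonal entries too. So $\mathcal R$ contains the map $I-su_0u_0^{\mathsf T}$ of $\one^\perp$ for $0\le s\le1$. Conjugating, it contains $\delta^2(I-suu^{\mathsf T})$ for every unit vector $u\in\one^\perp$. Taking products of $k-1$ such maps, we see that $\mathcal R$ contains every positive semidefinite $R$ of norm at most $\delta^{2k-2}$.

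Let $M=(J+Q)/k$. For diagonal $\Lambda$, the map $\Lambda\mapsto\Lambda M\Lambda\one$ has invertible derivative $I+\Pi$ at $\Lambda=I$ and $M=\Pi$. So if $Q$ is small, there is a diagonal $\Lambda$ near $I$ with $\Lambda M\Lambda\one=\one$. Then $\Lambda M\Lambda=\Pi+R^2$ for a small positive semidefinite endomorphism $R$ of $\one^\perp$. Take $A=\sqrt k\,\Lambda^{-1}(\Pi+R)$.
\end{proof}

\section{Walls}\label{sec:walls}

\begin{defn}
A \emph{wall} is a subset of $P$ that is homeomorphic to a $(d-1)$-manifold without boundary, and on which the width $w$ is locally bounded away from zero.
\end{defn}

For example, $Z^\circ(\alpha)\setminus\{\alpha\}$ is a wall by \eqref{eq:width}. The disc $Z^\circ(\alpha)$ is not, because $w(\alpha)=0$. No wall contains an indecomposable foliation.

Our main tool says that a hypersurface cannot be moved without sweeping out an open set. Top-dimensional cycles are used in a similar spirit in \cite{KL}.

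\begin{lem}\label{le:cover}
Let $D\subset P$ be a topologically embedded closed $(d-1)$-disc. Let $\pi:\widetilde D\to D$ be a continuous surjection from a compact metric space, with contractible fibers. Let $f_t:\widetilde D\to P$, for $0\le t\le t_1$, be a homotopy with $f_0=\pi$ whose total image lies in $D\cup\{w>0\}$. Then
\[
D\subset f_{t_1}(\widetilde D)\cup\bigcup_tf_t(\pi^{-1}(\partial D)).
\]
\end{lem}

\begin{proof}
Let $A$ be the set on the right, and let $Y$ be the total image. Both are compact. The set $Y$ is meager in $P$, so it has empty interior and dimension at most $d-1$ \cite[Theorem IV.3]{HW}. Suppose that $D\not\subset A$, and consider the maps in \v Cech cohomology
\[
H^{d-1}(Y,A)\to H^{d-1}(D,D\cap A)\to H^{d-1}(D,\partial D)\to H^{d-1}(\widetilde D,\pi^{-1}(\partial D)).
\]
The first is onto because $H^d(Y,D\cup A)=0$. The second is onto because $D\setminus A$ is a non-empty open subset of the interior of $D$. The third is an isomorphism by the Vietoris--Begle theorem \cite[Section 6.9]{Spanier}. So their composition $f_0^*$ is non-zero. But $f_0^*=f_{t_1}^*$, which is zero since $f_{t_1}$ takes values in $A$.
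\end{proof}

\begin{prop}\label{pr:walls}
The homeomorphism $h$ maps walls to walls.
\end{prop}

\begin{proof}
Let $y_0$ be a point of a wall. Choose a closed disc $D$ in the wall, with $y_0$ in its interior, such that $w\ge\eps>0$ on $D$. For $v\in B(y)$, put $i(v,\cdot)=i(y+v,\cdot)-i(y,\cdot)$. For $y\in D$, let $\mathcal Q(y)$ be the convex hull of the functions $i(v,\cdot)^2$ with $v\in B(y)$ and $|v|\ge\eps$. This is a non-empty convex subset of a vector space of dimension at most $\xi^2$. Since $B$ has a closed graph, Carath\'eodory's theorem shows that
\[
\widetilde D=\{(y,Q):y\in D,\ Q\in\mathcal Q(y)\}
\]
is compact for the topology of uniform convergence on $P$. Let $\pi:\widetilde D\to D$ be the projection.

Use the components of $y$ as a frame. Then $i(y,\cdot)^2$ is the quadratic form in $x$ with matrix $J$. Each $Q\in\mathcal Q(y)$ is a positive semidefinite form with entries of absolute value at most $1$. By Lemma \ref{le:forms},
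\[
\Phi_t(y,Q)=\big[(i(y,\cdot)^2+tQ)^{1/2}\big]
\]
defines a homotopy $\widetilde D\to\Hb$ for $0\le t\le t_0$, with $\Phi_0=\pi$.

For $t>0$, the form $J+tQ$ has rank at least $2$, because a non-zero $v\in B(y)$ is not proportional to $y$. This implies $\Phi_t(y,Q)\notin P$. Indeed, if this point were $[i(\lambda,\cdot)]$, then $\lambda$ would have zero intersection with $y$. Lemma \ref{le:dense}, in a frame for both, would make $J+tQ$ the square of a linear form.

Put $f_t=b'\circ h\circ\Phi_t$. By Corollary \ref{co:sphere}, we have $f_0=h\circ\pi$, and $h(\Phi_t(\widetilde D))$ is a compact subset of $\Hb'\setminus P'$ when $t>0$. By Lemma \ref{le:b}, the width has a positive lower bound on $f_t(\widetilde D)$ for each $t>0$. Choose $t_1>0$ so small that the track of $\pi^{-1}(\partial D)$ up to time $t_1$ avoids a neighborhood of $h(y_0)$. Lemma \ref{le:cover}, applied to the disc $h(D)$, shows that $f_{t_1}(\widetilde D)$ contains a neighborhood of $h(y_0)$ in $h(D)$. So the width is bounded below there.
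\end{proof}

Now we prove the maximum principle. Every point of a wall is the midpoint of a segment of definite length in a simplex, but these segments need not lie in the wall or vary continuously. We deal with this by controlling their directions one coordinate at a time.

\begin{prop}\label{pr:max}
Let $D\subset P$ be a topologically embedded closed $(d-1)$-disc, and let $C\subset D$ be a closed set containing $\partial D$. Suppose that $D\setminus C$ is a wall. Then every point of $D$ is a convex combination of at most $\xi$ points of $C$ that lie in a common simplex.
\end{prop}

\begin{proof}
We first show that $D$ lies in the convex hull of $C$ in $\RR^L$. A compact convex set is the closed convex hull of its exposed points \cite[Section 18]{Rock}. So if the claim fails, the convex hull of $D$ has an exposed point $y_0\in D\setminus C$. Take $y_0$ as the origin, and choose linear coordinates $e_1,\dots,e_L$ such that $e_1>0$ on $D\setminus\{y_0\}$. Write $D_a=\{y\in D:e_1(y)\le a\}$.

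As $a\to0$, the caps $D_a$ shrink to $y_0$, while the width stays bounded below on them. Given any $R>0$, we can therefore rescale the coordinates separately so that the following hold. The cap $D_1$ is disjoint from $C$ and lies in the cube $\{|e_j|\le1\text{ for all }j\}$. For each $y\in D_1$, the set $B(y)$ contains a vector with $\|v\|\ge R$, where $\|v\|=\max_j|e_j(v)|$.

Put $\delta=1/(2L)$, $a_j=1-2j\delta$ and $R_j=R(\delta/4)^j$. Let
\[
V_j(y)=\{v\in B(y):\|v\|\ge R_j\text{ and }|e_l(v)|\le\delta\text{ for }1\le l\le j\}.
\]
We claim that $V_j(y)\ne\emptyset$ for all $y\in D_{a_j}$ and $0\le j\le L$. For $j=L$ and $y=y_0$, this gives $R_L\le\delta$, which is false for large $R$.

The claim holds for $j=0$. Suppose that it holds for some $j<L$. For $y\in D_{a_j}$, let $W(y)$ be the convex hull of
\[
\{v/2:v\in V_j(y),\ e_{j+1}(v)\ge0\}.
\]
This is a compact convex subset of $\frac12B(y)$, non-empty by symmetry, and the graph of $W$ is closed. Let $\chi:D\to[0,1]$ be continuous, equal to $1$ on $D_{a_j-\delta}$, and equal to $0$ where $e_1\ge a_j$. Let $\widetilde D$ be the set of pairs $(y,u)$ with $y\in D$ and $u\in\chi(y)W(y)$, where this means $u=0$ if $\chi(y)=0$. By \eqref{eq:half}, the homotopy $f_t(y,u)=y+tu$, for $0\le t\le1$, takes values in $D\cup\{w>0\}$. It is stationary over $\partial D$.

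By Lemma \ref{le:cover}, any $y\in D_{a_{j+1}}$ can be written as $y^*+u$ with $(y^*,u)\in\widetilde D$. We have $e_1(u)\ge-\delta$. This follows from the definition of $W$ if $j=0$, and from that of $V_j$ if $j\ge1$. Thus $e_1(y^*)\le a_j-\delta$, so $\chi(y^*)=1$ and $u\in W(y^*)$. Both $y$ and $y^*$ lie in the cube, so $e_{j+1}(u)\le2$. Hence some $v\in V_j(y^*)$ satisfies $0\le e_{j+1}(v/2)\le2$. By \eqref{eq:half}, $v/2\in B(y)$, and it follows that $\delta v/4\in V_{j+1}(y)$. This proves the claim, and so $D$ lies in the convex hull of $C$.

The same argument works if we embed $P$ using any larger finite list of curves, since this can only increase widths. Let $y\in D$. Exhausting the set of all curves and taking a weak limit, we obtain a probability measure $\rho$ on $C$ with $i(y,\gamma)=\int i(c,\gamma)\,d\rho(c)$ for all curves $\gamma$. By density, the same holds for all measured foliations in place of $\gamma$. Therefore
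\[
\iint i(c,c')\,d\rho(c)\,d\rho(c')=i(y,y)=0.
\]
The support of $\rho$ is thus isotropic, so it lies in a simplex, which has dimension at most $\xi-1$. The barycenter of $\rho$ is $y$, and Carath\'eodory's theorem finishes the proof.
\end{proof}

\section{Curves and their disjointness}\label{sec:curves}

\begin{prop}\label{pr:curves}
For every curve $\alpha$, the point $h(\alpha)$ is a curve $\alpha'$, and $h$ maps a neighborhood of $\alpha$ in $Z^\circ(\alpha)$ into $Z^\circ(\alpha')$.
\end{prop}

\begin{proof}
Let $D_0\subset Z^\circ(\alpha)$ be the disc formed by the first halves of the radial segments. Put $D=h(D_0)$, $z=h(\alpha)$ and $C=\partial D\cup\{z\}$. By Proposition \ref{pr:walls}, the set $D\setminus\{z\}$ lies in a wall. So the width is at least some $\eps>0$ on $\partial D$. By Proposition \ref{pr:max}, each $y\in D$ is a convex combination of at most $\xi$ points of $C$ in a common simplex. One of the coefficients is at least $1/\xi$.

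If $w(z)>0$, then \eqref{eq:width} gives $w\ge\min(\eps,w(z))/\xi$ on $D$. The interior of $D$ would then be a wall. By Proposition \ref{pr:walls} for $h^{-1}$, so would the interior of $D_0$, which is absurd because $w(\alpha)=0$. Hence $z$ is indecomposable.

By upper semicontinuity, $w(y)<\eps/\xi$ for all $y\in D$ near $z$. For such $y$, the convex combination must involve $z$, so $i(y,z)=0$. Thus the set $Z=\{y\in P':i(y,z)=0\}$ contains a $(d-1)$-disc.

Suppose that $z$ is not a curve. Then it fills a subsurface $W$ of complexity $\xi_W\ge1$, whose boundary consists of $c$ distinct curves and possibly some punctures. Note that $\xi_W+c\ge2$, since $c=0$ forces $W=S'$. A point of $Z$ is the sum of a measure on the support of $z$, weights on these $c$ curves, and a foliation of the complement of $W$. So $Z$ is a sphere, a ball, or a join of a simplex with a sphere, of dimension at most
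\[
\xi_W+c+2(\xi-\xi_W-c)-1=d-(\xi_W+c)\le d-2.
\]
This is a contradiction. So $z$ is a curve $\alpha'$ and $Z=Z(\alpha')$, in which $Z^\circ(\alpha')$ is open.
\end{proof}

It remains to propagate this local statement over all of $Z(\alpha)$. We use arcs of indecomposable foliations, which cannot meet any wall. Those in the next lemma run down one side of a radial segment, turn around its end, and come back along the other side.

\begin{lem}\label{le:fold}
Let $\alpha$ be a curve and let $\lambda\in\Sigma(\alpha)$ be a weighted multicurve. There are paths $\rho_n:\RR\to P$ of indecomposable foliations that converge locally uniformly to $t\mapsto|t|\alpha+\lambda$, rescaled to lie in $P$. For each $t\ne0$ and large $n$, the points $\rho_n(t)$ and $\rho_n(-t)$ lie on opposite sides of $Z^\circ(\alpha)$.
\end{lem}

\begin{proof}
Write $\lambda=\sum_{j\ge2}a_j\alpha_j$ with $a_j\ge0$, where $\alpha=\alpha_1,\dots,\alpha_\xi$ is a pants decomposition. Use its Dehn--Thurston coordinates. Choose a curve $\beta$ that crosses $\alpha$ once if $\alpha$ is non-separating, and twice otherwise. We can arrange that $\beta$ crosses every $\alpha_j$. To do so, apply a high power of a mapping class that fixes $\alpha$ and is pseudo-Anosov on each complementary component other than a pair of pants.

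Let $\beta(t)$ be the foliation obtained from $\beta$ by setting the coordinate $\tau_1$ equal to $t$. It is supported in the one-holed torus or four-holed sphere filled by $\alpha$ and $\beta$. It has no component parallel to the boundary of this subsurface, since all its leaves cross $\alpha$ essentially. So $\beta(t)$ is a weighted curve or is uniquely ergodic, and in either case it is indecomposable. The same is true of
\[
\rho_n(t)=\frac1n\prod_{j\ge2}T_{\alpha_j}^{\lfloor na_j/m_j(\beta)\rfloor}\big(\beta(nt)\big).
\]
This foliation has $\tau_1=t$ and $m_j=m_j(\beta)/n>0$ for all $j$, and $\tau_j\to a_j$ for $j\ge2$. Both assertions now follow from Section \ref{sec:DT}, after rescaling into $P$.
\end{proof}

\begin{prop}\label{pr:disjoint}
For every curve $\alpha$, we have $h(Z(\alpha))=Z(\alpha')$, where $\alpha'=h(\alpha)$.
\end{prop}

\begin{proof}
Let $O$ be the set of points of $Z^\circ(\alpha)\setminus\{\alpha\}$ that have a neighborhood in $Z^\circ(\alpha)$ which $h$ maps into $Z^\circ(\alpha')$. This set is open in $Z^\circ(\alpha)$, and by Proposition \ref{pr:curves} it contains a punctured neighborhood of $\alpha$. By invariance of domain, $h(O)$ is open in $Z^\circ(\alpha')$. Near each of its points, the hypersurfaces $h(Z^\circ(\alpha))$ and $Z^\circ(\alpha')$ coincide, and so do their two local sides.

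Suppose that $O\ne Z^\circ(\alpha)\setminus\{\alpha\}$. Then some radial segment, followed from $\alpha$, first leaves $O$ at a point $y\in Z^\circ(\alpha)\setminus\{\alpha\}$. By continuity, $h(y)\in Z(\alpha')\setminus\{\alpha'\}$. There are two cases.

\smallskip
\emph{Case 1: $h(y)\in\Sigma(\alpha')$.} The open set $U=h(U(\alpha)\setminus\{\alpha\})$ contains $h(y)$. It is divided into two open sides by $\Gamma=h(Z^\circ(\alpha)\setminus\{\alpha\})$, which is a wall by Proposition \ref{pr:walls}. The set $h(O)$ is open in $Z^\circ(\alpha')$ and accumulates at $h(y)$. So it contains a point $y_1$ proportional to $t\alpha'+\lambda$, where $t>0$ and $\lambda\in\Sigma(\alpha')$ is a weighted multicurve, such that the segment from $y_1$ to $\lambda$ lies in $U$.

Take the paths $\rho_n$ of Lemma \ref{le:fold} for $\alpha'$ and $\lambda$. For large $n$, the arc $\rho_n([-t,t])$ lies in $U$. Its endpoints are close to $y_1$ and on opposite sides of $Z^\circ(\alpha')$, hence on opposite sides of $\Gamma$. But the arc consists of indecomposable foliations, so it cannot meet $\Gamma$. This is a contradiction.

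\smallskip
\emph{Case 2: $h(y)\in Z^\circ(\alpha')$.} Now the open set $U=h^{-1}(U(\alpha')\setminus\{\alpha'\})$ contains $y$, and is divided into two open sides by the wall $\Gamma=h^{-1}(Z^\circ(\alpha')\setminus\{\alpha'\})$. Choose a compact piece $I\subset U\cap Z^\circ(\alpha)$ of the radial segment through $y$, which starts in $O$ and contains $y$ in its interior. Let $I^*$ be a nearby piece of a radial segment that ends at a weighted multicurve. If $I^*$ is close enough to $I$, it also lies in $U$ and starts in $O$.

By Lemma \ref{le:fold}, $I^*$ is the limit of two sequences of arcs of indecomposable foliations, which start on opposite sides of $Z^\circ(\alpha)$, hence of $\Gamma$. These arcs eventually lie in $U$ and miss $\Gamma$, so each stays on its side. Thus $I^*$ lies in the closure of both sides, which means that $I^*\subset\Gamma$. Such pieces $I^*$ are dense in a neighborhood of $y$ in $Z^\circ(\alpha)$, and $\Gamma$ is closed in $U$. So $\Gamma$ contains that neighborhood. Hence $y\in O$, again a contradiction.

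\smallskip
We conclude that $h(Z^\circ(\alpha))\subset Z^\circ(\alpha')$, so $h(Z(\alpha))\subset Z(\alpha')$. The reverse inclusion follows by applying this to $h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Corollary \ref{co:sphere} gives $h(P)=P'$. By Proposition \ref{pr:curves}, applied to $h$ and $h^{-1}$, the map $h$ restricts to a bijection between the curves of $S$ and those of $S'$. By Proposition \ref{pr:disjoint}, it preserves disjointness in both directions. So it is an isomorphism of curve complexes.

The hyperelliptic covers identify $\T(S_{1,2})$ with $\T(S_{0,5})$ and $\T(S_{2,0})$ with $\T(S_{0,6})$ isometrically, and they identify the corresponding Thurston spheres and curves. We may therefore assume that neither surface is $S_{1,2}$ or $S_{2,0}$. Then every isomorphism of curve complexes is induced by a homeomorphism $S\to S'$; see \cite{Ivanov,Korkmaz} and \cite[main theorem and Lemma 2.1]{Luo}. The isometry induced by this homeomorphism agrees with $h$ on curves, and hence on $P$ by density.

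For uniqueness, let $\phi$ be an isometry of $\T(S)$ that fixes $P$ pointwise. By \eqref{eq:dual}, the horofunction of a curve $\alpha$ is $\frac12\log\EL(\alpha,\cdot)$ up to an additive constant. So $\EL(\alpha,\phi(X))=c_\alpha\EL(\alpha,X)$ for a constant $c_\alpha>0$. If $\alpha$ and $\beta$ cross, then $\inf_X\EL(\alpha,X)\EL(\beta,X)$ is positive by \eqref{eq:dual}, which forces $c_\alpha c_\beta=1$. Every curve belongs to a triple of pairwise crossing curves, so $c_\alpha=1$ for all $\alpha$. Kerckhoff's distance formula \cite{Kerckhoff} now gives $\phi(X)=X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:main}]
Part (1) follows from the preceding proof. By uniqueness, sending a homeomorphism of $\Hb$ to its isometry is a homomorphism. It has kernel $\mathcal K$ and is split by the boundary extension. The curves form a countable set that is invariant under all homeomorphisms. So an isotopy starting at the identity fixes each curve, and hence fixes $P$ pointwise. This proves (2). Finally, $\Hb$ is connected and contains a sphere of dimension at least $3$. If it were a manifold, with or without boundary, every orbit of its homeomorphism group would be uncountable. This proves (3).
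\end{proof}

\begin{proof}[Proof of Theorem \ref{th:busemann}]
The proof of Theorem \ref{th:main} applies to any closed subset of the horoboundary that contains $P$ and the points given by Lemma \ref{le:forms}, and is invariant under the homotopy of Proposition \ref{pr:retract}. We check these properties for $\overline\calB$.

Let $N$ be the Euclidean norm. By Strebel's theorem \cite{Strebel}, any positive moduli are realized up to scale by the cylinders of a quadratic differential with prescribed core curves. By \eqref{eq:walsh}, $[N_\nu]$ is therefore a Busemann point whenever $\nu$ is a weighting of a multicurve. Hence $[N_\nu]\in\overline\calB$ for every non-zero $\nu\in\calC_k$. This covers $P$, by taking $k=1$, and also the points of Lemma \ref{le:forms}. If $E=\calE_q$, then $E=N_\mu$ for a frame $\mu$ whose cone contains $b[E]$. So $E_s=N_{\mu A}$ for some $A\in\calM_k$, and $[E_s]\in\overline\calB$ by Lemma \ref{le:Ck}. By continuity, the homotopy preserves $\overline\calB$.
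\end{proof}

\end{document}
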